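\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\om}{om}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}

\title{The sign rank problem for oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} For every $\eps > 0$, we construct $N \times N$ sign matrices of sign rank at least $N^{1-\eps}$ whose rows are topes of an oriented matroid of bounded rank. We also show that a matrix of oriented matroid completion rank at most 2 can have monotone rank $\Omega(N)$, which answers a question of Lienkaemper. \end{abstract}

If $A$ is a matrix with entries $\pm 1$, the sign rank of $A$ is the smallest rank of a real matrix with the same signs. Geometrically, it is the smallest $s$ for which the rows of $A$ are regions of an arrangement of hyperplanes through the origin of $\RR^s$, with one hyperplane for each column. In the 80's, Paturi and Simon \cite{PS} showed that sign rank governs unbounded-error communication, and Alon, Frankl, and R\"odl \cite{AFR} proved that most $N \times N$ sign matrices have sign rank $\sim N$. Their proof counts sign patterns of polynomials. Much later, Forster \cite{F} used a change of basis and a spectral estimate to show that Hadamard matrices have sign rank at least $\sqrt N$.

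Both lower bounds depend on coordinates, although the problem only asks which side of each hyperplane a point lies on. How much of the sign rank can be seen from the combinatorics of arrangements alone? Oriented matroids give a precise way to ask this. They describe arrangements of pseudohyperplanes, which may bend but which must cross each other the way hyperplanes do. If we allow pseudohyperplanes in the definition of sign rank, we get a smaller number, which we call the oriented matroid rank.

Lienkaemper \cite{L} studied this number, under the name oriented matroid completion rank. She used it to give lower bounds for a close relative of sign rank called monotone rank, and she asked how large the gap between the combinatorial bound and the true rank can be. For sign matrices, the two ranks differ already in rank three, because some pseudoline arrangements cannot be straightened (see \cite{BK}). Recently Zhang \cite{Z} showed that the Hadamard matrix of order eight has oriented matroid rank 4 and sign rank 5.

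A polynomial gap can be extracted from an idea that Fox, Pach, and Suk \cite{FPS} used to count intersection graphs of pseudosegments. Take $N$ points and $N$ lines in the plane with $\sim N^{4/3}$ incidences. At every incidence, bend the line slightly so that it passes on whichever side of the point we like. The lines become pseudolines, and we get so many different matrices that one of them has sign rank $\gtrsim N^{1/3}/\log N$. We don't know of any larger gap in earlier work. The trouble in higher dimensions is that many hyperplanes can share a line or a larger flat, and then the choices at different points interfere with each other.

We prove that the gap can be essentially as large as the matrix. For every $\eps > 0$, there are $N \times N$ matrices whose oriented matroid rank is bounded independently of $N$ and whose sign rank is at least $N^{1-\eps}$. The $\eps$ cannot be removed. So an argument that is valid for all oriented matroids can fail to give even an unbounded lower bound for a matrix whose sign rank is nearly maximal. For example, Zhang \cite{Z} proved that the list replicability number and the $\mathbb{Z}_2$-index are at most the oriented matroid rank, so both are bounded for our matrices.

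We also answer Lienkaemper's question in its original form, for monotone rank. This turns out to be much easier, and there the gap can be linear in $N$.

The next section explains what we need about oriented matroids and gives exact statements.

\section{Background on oriented matroids}

Suppose that $v_1, \dots, v_n$ are vectors in $\RR^r$, and that any $r$ of them are independent. For each ordered list of $r$ distinct indices, we record the sign
$$ \chi(j_1, \dots, j_r) = \sign \det (v_{j_1}, \dots, v_{j_r}). $$
An oriented matroid is a table of signs which looks like this on every small set of indices.

To be precise, let $E$ be a finite set with $|E| \ge r$. Let $\chi$ assign a sign $\pm 1$ to each ordered list of $r$ distinct elements of $E$, so that swapping two entries of the list changes the sign. We say that $\chi$ is \emph{realizable on} a set $S \subset E$ if there are vectors $v_j \in \RR^r$, for $j \in S$, so that the formula above holds for every list from $S$. We call $\chi$ a \emph{uniform oriented matroid} of rank $r$ if it is realizable on every set of at most $r+2$ elements. This is equivalent to the usual definition by the three-term Grassmann--Pl\"ucker relations \cite[Section 3.6]{BLSWZ}.

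Next we describe the regions. If $S = \{ j_0, \dots, j_r \}$ has $r+1$ elements, the \emph{circuit} on $S$ is the sign vector
$$ \gamma_S(j_i) = (-1)^i \chi(j_0, \dots, j_{i-1}, j_{i+1}, \dots, j_r). $$
Reordering $S$ changes $\gamma_S$ by at most an overall sign. A vector $T \in \{ \pm 1 \}^E$ is a \emph{tope} if $T|_S \ne \pm \gamma_S$ for every such $S$. By the theorem of Folkman and Lawrence, the topes are exactly the regions of an arrangement of pseudohyperplanes \cite[Chapter 5]{BLSWZ}. We won't need that theorem. We will recognize topes using the following lemma.

\begin{lemma} \label{tope} Suppose that $|S| = r+1$ and that the vectors $u_j$ realize $\chi$ on $S$. If there is a linear function $\lambda$ with $\sign \lambda(u_j) = T(j)$ for all $j \in S$, then $T|_S \ne \pm \gamma_S$. \end{lemma}

\begin{proof} By Cramer's rule there is a relation $\sum_{j \in S} a_j u_j = 0$ with $\sign a_j = \gamma_S(j)$. If $T|_S = \pm \gamma_S$, then the terms of $\sum a_j \lambda(u_j)$ are non-zero and all have the same sign, so they cannot add up to zero. \end{proof}

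Let $A$ be a sign matrix with $n$ columns. We write $\sr(A)$ for its sign rank. Its \emph{oriented matroid rank} $\om(A)$ is the least $r$ for which there is a uniform oriented matroid of rank $r$ on the set of columns that has every row as a tope. A small perturbation puts any vectors in general position, so Lemma \ref{tope} gives
$$ \om(A) \le \sr(A) \le n. $$
Our theorems remain true, with the same proofs, if non-uniform oriented matroids are allowed in the definition.

We can now state the results. The first one says that a bound on $\om(A)$ does give a little information about $\sr(A)$. It is a direct consequence of a theorem of Alon, Moran, and Yehudayoff \cite{AMY}, and we include it for comparison.

\begin{theorem} \label{upper} For each $r \ge 2$, every $N \times N$ sign matrix with $\om(A) \le r$ has $\sr(A) \le C_r N^{1 - 1/r}$. \end{theorem}

\noindent Our main theorem says that the exponent really does tend to 1.

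\begin{theorem} \label{main} For every $0 < \eps < 1$ there is an integer $r$ so that the following holds for all sufficiently large $N$. There are at least $2^{N^{2-\eps}}$ sign matrices $A$ of size $N \times N$ with
$$ \om(A) \le r \quad \textrm{and} \quad \sr(A) \ge N^{1 - \eps}. $$
\end{theorem}

In particular, the largest value of $\sr(A)/\om(A)$ among $N \times N$ sign matrices is $N^{1 - o(1)}$.

Now let $A$ be a real matrix whose entries are distinct within each column. The \emph{monotone rank} of $A$ is the least rank of a real matrix $B$ so that each column of $B$ is ordered in the same way as the corresponding column of $A$. Following \cite{L}, we attach two sign matrices to $A$. The rows of the threshold matrix $A_{\rm thr}$ are the vectors $(\sign(A_{ij} - \theta))_i$, where $j$ is a column and $\theta$ is a real number not appearing in it. The rows of the difference matrix $A_{\rm diff}$ are the vectors $(\sign(A_{ij} - A_{i'j}))_j$, where $i \ne i'$. If $A$ has monotone rank $s$, then $\sr(A_{\rm thr}) \le s+1$ and $\sr(A_{\rm diff}) \le s$. So the monotone rank is at least the \emph{completion rank}
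$$ \max \{ \om(A_{\rm thr}) - 1, \ \om(A_{\rm diff}) \}. $$
The question in \cite[Section 6]{L} is how far apart these two numbers can be. Since the monotone rank of an $N \times N$ matrix is at most $N$, the following answer is sharp up to a constant factor.

\begin{theorem} \label{monotone} For all sufficiently large $N$, there is an $N \times N$ real matrix with completion rank at most 2 and monotone rank at least $N/80$. \end{theorem}

Section \ref{uppersec} contains the proof of Theorem \ref{upper}. Section \ref{construction} is the main part of the paper and proves Theorem \ref{main}. Section \ref{monotonesec} proves Theorem \ref{monotone}. As in \cite{AFR} and \cite{AMY}, we find matrices of large rank by counting, using the following form of Warren's theorem.

\begin{theorem}[Warren, \cite{W}] \label{warren} If $m \ge \ell$, then $m$ real polynomials of degree at most 2 in $\ell$ variables take at most $(22 m / \ell)^\ell$ sign patterns in $\{ \pm 1 \}^m$. \end{theorem}

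\section{Upper bound on the sign rank} \label{uppersec}

A set of columns of a sign matrix is \emph{shattered} if every sign pattern on these columns appears in some row. The VC dimension is the largest size of a shattered set. Alon, Moran, and Yehudayoff \cite{AMY} proved that for each $r \ge 2$, an $N \times N$ sign matrix of VC dimension at most $r$ has sign rank at most $C_r N^{1 - 1/r}$.

\vskip5pt

\noindent \emph{Proof of Theorem \ref{upper}.} Suppose that the rows of $A$ are topes of an oriented matroid of rank at most $r$. Any $r+1$ columns contain a circuit, and the sign pattern of this circuit appears in no row. Hence no $r+1$ columns are shattered, and the theorem just quoted applies. $\hfill\square$

\section{Constructing oriented matroids with sign rank $N^{1-\eps}$} \label{construction}

Our oriented matroids come from configurations of points and algebraic hypersurfaces. Fix a dimension $d$ and a degree $k$. If $f$ is a polynomial of degree at most $k$ on $\RR^d$, then its homogenization to degree $k$ has a zero set in $\CP^d$. We say that a list of non-zero polynomials $f_1, \dots, f_n$ of degree at most $k$ is \emph{$t$-finite} if any $t$ of these zero sets have only finitely many points in common.

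The first proposition says that in a $t$-finite configuration, all the incidences can be resolved independently.

\begin{prop} \label{bend} For all positive integers $d, k, t$ there is a number $r_0$ with the following property. Let $f_1, \dots, f_n$ be a $t$-finite list of polynomials of degree at most $k$ on $\RR^d$, and let $X \subset \RR^d$ be finite. Let $A$ be any sign matrix, with rows indexed by $X$ and $n$ columns, so that
$$ A(P, j) = \sign f_j(P) \quad \textrm{whenever } f_j(P) \ne 0. $$
Then $\om(A) \le r_0$. \end{prop}

The point is that $r_0$ does not depend on $n$ or $X$, and that there is no condition at all on the entries with $f_j(P) = 0$. The second proposition says that there can be very many such entries.

\begin{prop} \label{config} Let $k \ge 3$, $d = k^2$, and $t = (k+1)d + 1$. For all sufficiently large $N$, there is a set $X \subset \RR^d$ of $N$ points and a $t$-finite list $f_1, \dots, f_N$ of polynomials of degree at most $k$ so that $f_j(P) = 0$ for at least $c_k N^{2 - 2/k}$ pairs $(P, j)$. Here $c_k > 0$ depends only on $k$. \end{prop}

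Let us deduce Theorem \ref{main}. Choose $k \ge 3$ with $2/k < \eps$. Together, the two propositions give at least $2^{c_k N^{2 - 2/k}}$ different $N \times N$ sign matrices with $\om(A) \le r_0$, where $r_0$ depends only on $k$. On the other hand, let $s = \lfloor N^{1-\eps} \rfloor$. A matrix of sign rank at most $s$ is a sign pattern of the $N^2$ polynomials $\langle p_i, q_j \rangle$, where $p_i, q_j \in \RR^s$. These polynomials have $2Ns$ variables, so by Theorem \ref{warren} there are at most
$$ (11 N)^{2Ns} = 2^{O(N^{2 - \eps} \log N)} $$
such matrices. For large $N$ this is less than half of our collection. At least $2^{N^{2-\eps}}$ matrices remain, and each has sign rank greater than $s$. This proves Theorem \ref{main}.

\subsection{Oriented matroids from finite intersections}

Here we prove Proposition \ref{bend}. The plan is to start with a degenerate configuration of vectors in the space of polynomials of degree at most $D$, and then to perturb each vector by a polynomial of enormous degree. Such a perturbation leaves the space, so it does not give a real configuration. But any small set of vectors can only detect the perturbation modulo an ideal of small codimension, and modulo this ideal we can lower the degree back to $D$.

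Let $R = \RR[x_1, \dots, x_d]$, and let $R_D$ be the subspace of polynomials of degree at most $D$. We use two facts about ideals. The first is classical, and we prove it in Section \ref{appendix}.

\begin{lemma} \label{ideal} Suppose that $f_j \in R_k$, for $j \in C$, and that their degree $k$ parts have no common zero in $\CC^d \setminus \{0\}$. Let $I$ be the ideal that the $f_j$ generate. Then $\dim R/I \le k^d$, and for all $D \ge dk + k$,
$$ I \cap R_D = \sum_{j \in C} f_j R_{D-k}. $$
\end{lemma}

\begin{lemma} \label{reduce} If $J \subset R$ is an ideal with $\dim R/J \le D$, then every polynomial is congruent modulo $J$ to an element of $R_D$. \end{lemma}

\begin{proof} The images of $R_0 \subset R_1 \subset \dots \subset R_{D+1}$ in $R/J$ cannot all be different. So $R_{i+1} \subset R_i + J$ for some $i \le D$. Multiplying repeatedly by the variables gives $R = R_i + J$. \end{proof}

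We now fix the parameters:
$$ L = k^d, \qquad D = (L+2)(L+t) + dk + k, \qquad r = \dim R_D, \qquad r_0 = r+1. $$
If $n \le r+1$ there is nothing to prove, because $\om(A) \le n$. So we assume that $n \ge r+2$, and we build a uniform oriented matroid of rank $r$.

\vskip5pt

{\bf Step 1. Choosing coordinates.} Only finitely many points of $\CP^d$ lie on $t$ of the hypersurfaces. Choose a real linear form $\ell(x_0, \dots, x_d)$ which vanishes at none of these points. We can take $\ell$ so close to $x_0$ that $\ell(1,P) > 0$ for all $P \in X$. Passing to the affine chart $\ell = 1$ multiplies each value $f_j(P)$ by a positive number, so the hypotheses are unchanged. In the new chart, the degree $k$ parts of any $t$ of the $f_j$ have no common zero in $\CC^d \setminus \{ 0 \}$.

For a set of indices $C$, let $I_C$ be the ideal generated by the $f_j$ with $j \in C$. Lemma \ref{ideal} now applies to $I_C$ whenever $|C| \ge t$.

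\vskip5pt

{\bf Step 2. The degenerate configuration.} We choose generic multiples of the $f_j$, in the manner of Lov\'asz \cite{Lo}. Take a ball around the constant $1$ in $R_{D-k}$, small enough that all its elements are positive on $X$. Pick $g_1, \dots, g_n$ independently and uniformly from this ball, and set
$$ v_j = f_j g_j \in R_D. $$
For a set of indices $S$, let $V_S$ be the span of the $v_j$ with $j \in S$. With probability one, for all $S$ and all $j \notin S$,
\begin{equation} \label{generic}
v_j \in V_S \quad \Longrightarrow \quad f_j R_{D-k} \subset V_S.
\end{equation}
Indeed, once the other $g_i$ are fixed, the set of $g$ with $f_j g \in V_S$ is a subspace of $R_{D-k}$. It is either the whole space or a set of measure zero. We fix a choice that satisfies (\ref{generic}).

Let $B$ be a set of $r$ indices. The \emph{core} of $B$ is the set of indices that appear with a non-zero coefficient in some linear relation among the vectors $v_j$, $j \in B$. So the core is empty exactly when these vectors form a basis of $R_D$.

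\begin{lemma} \label{core} If the core $C$ of $B$ is non-empty, then $|C| \ge t$, $V_C = I_C \cap R_D$, and $|C| \ge r - L + 1$. \end{lemma}

\begin{proof} For each $j \in C$ we have $v_j \in V_{C \setminus \{j\}}$. By (\ref{generic}), it follows that
$$ V_C = \sum_{j \in C} f_j R_{D-k}. $$
The vectors indexed by $C$ are dependent and $f_j \ne 0$, so $|C| > \dim V_C \ge \dim R_{D-k} \ge t$. Now Lemma \ref{ideal} shows that $V_C = I_C \cap R_D$, and that this space has codimension at most $L$ in $R_D$. Hence $|C| > \dim V_C \ge r - L$. \end{proof}

{\bf Step 3. Defining the signs.} For each $j$, choose a polynomial $\Psi_j \in R$ with
\begin{equation} \label{psi}
\sign \Psi_j(P) = A(P,j) \quad \textrm{for all } P \in X.
\end{equation}
This is possible by interpolation, since we put no bound on the degree.

Let $B$ be an ordered list of $r$ distinct indices, with core $C$. We call a family of polynomials $\psi_j \in R_D$, $j \in B$, \emph{admissible for $B$} if
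$$ \psi_j \equiv \Psi_j \pmod{I_C} \quad \textrm{for all } j \in C. $$
If $C$ is empty, every family is admissible. Otherwise $\dim R/I_C \le L \le D$, so admissible families exist by Lemma \ref{reduce}. Fix a basis of $R_D$ in order to take determinants, and let $c = r - \dim V_B$.

\begin{lemma} \label{leading} There is a number $\Delta(B)$ so that every admissible family satisfies
$$ \det \big( v_j + \eta \psi_j \big)_{j \in B} = \eta^c \Delta(B) + O(\eta^{c+1}) \quad \textrm{as } \eta \to 0. $$
Moreover, we can choose the $\Psi_j$ so that (\ref{psi}) holds and $\Delta(B) \ne 0$ for every $B$. \end{lemma}

\begin{proof} Choose $B_0 \subset B$ indexing a basis of $V_B$. For each of the $c$ indices $j \in B \setminus B_0$, write $v_j = \sum_{i \in B_0} a_{ji} v_i$. This is a linear relation, so $j \in C$, and $i \in C$ whenever $a_{ji} \ne 0$. Subtracting the corresponding combination of columns turns column $j$ into
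$$ \eta \Big( \psi_j - \sum_{i \in B_0} a_{ji} \psi_i \Big). $$
So the determinant is divisible by $\eta^c$. The coefficient of $\eta^c$ is the determinant whose column $i$ is $v_i$ for $i \in B_0$, and whose column $j$ is $\psi_j - \sum_i a_{ji} \psi_i$ for $j \notin B_0$. This number involves only the $\psi_j$ with $j \in C$, and it depends only on their classes modulo $V_B$. For $j \in C$, two admissible choices of $\psi_j$ differ by an element of $I_C \cap R_D$. By Lemma \ref{core}, this element lies in $V_C \subset V_B$. This proves the first claim.

For the second claim, replace each $\Psi_j$ by $\Psi_j + w_j$, where $w_j \in R_D$. Then $\psi_j + w_j$ is admissible for the new data, so $\Delta(B)$ is a polynomial function of $w_1, \dots, w_n$. It is not identically zero: we can arrange that $\psi_i + w_i = 0$ for $i \in B_0$, and that the remaining $\psi_j + w_j$ form a basis of $R_D$ modulo $V_B$. There are finitely many $B$, so we can choose arbitrarily small $w_j$ that make every $\Delta(B)$ non-zero. If the $w_j$ are small enough, then (\ref{psi}) still holds. \end{proof}

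We make such a choice and define
$$ \chi(B) = \sign \Delta(B). $$
Swapping two entries of $B$ does not affect the core or $c$, and it changes the sign of the determinant. So it changes the sign of $\chi(B)$.

\vskip5pt

{\bf Step 4. Checking the definition.} So far, each list $B$ has been treated with its own perturbation. We have to find one perturbation which works for all the lists in a set of $r+2$ indices. The number of these lists grows with $r$, and so we cannot afford to impose their conditions one at a time. What saves us is that every non-empty core fills up almost the whole set.

\begin{lemma} \label{local} Let $S$ be a set of $r+2$ indices, and let $P \in X$. Then there are vectors $u_j \in R_D$ which realize $\chi$ on $S$ and satisfy $\sign u_j(P) = A(P,j)$ for all $j \in S$. \end{lemma}

\begin{proof} Since $r \ge D \ge (L+2)t$, we can pick pairwise disjoint subsets $C_1, \dots, C_{L+2}$ of $S$, each of size $t$. Let $\mathfrak m_P$ be the ideal of polynomials vanishing at $P$, and set
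$$ J = \mathfrak m_P \cap I_{C_1} \cap \dots \cap I_{C_{L+2}}. $$
By Lemma \ref{ideal}, $\dim R/J \le 1 + (L+2) L \le D$. By Lemma \ref{reduce}, for each $j \in S$ there is a $\psi_j \in R_D$ with $\psi_j \equiv \Psi_j \pmod J$.

We claim that these polynomials are admissible for every list $B$ from $S$. Let $C$ be the core of $B$, which we may assume is non-empty. By Lemma \ref{core}, $C$ misses at most $L+1$ elements of $S$. Therefore $C$ contains one of the sets $C_i$, and $J \subset I_{C_i} \subset I_C$. This proves the claim.

Now let $u_j = v_j + \eta \psi_j$ for a sufficiently small $\eta > 0$. By Lemma \ref{leading}, these vectors realize $\chi$ on $S$. Since $J \subset \mathfrak m_P$, we also have
$$ u_j(P) = f_j(P) g_j(P) + \eta \Psi_j(P). $$
The second term has sign $A(P,j)$ by (\ref{psi}). The first term either has the same sign or is zero, because $g_j(P) > 0$. \end{proof}

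Lemma \ref{local} shows that $\chi$ is a uniform oriented matroid of rank $r$. Every set of $r+1$ indices lies in a set of $r+2$ indices, and evaluation at $P$ is a linear function on $R_D$. So Lemmas \ref{local} and \ref{tope} show that row $P$ of $A$ is a tope, for each $P \in X$. Hence $\om(A) \le r$, and Proposition \ref{bend} is proved.

\subsection{Hypersurfaces with many incidences}

We turn to Proposition \ref{config}. We use a grid of points and random polynomials with integer coefficients. Lattices are a standard source of point-hyperplane incidences \cite{BrK}, and random polynomials are used to control intersections over finite fields in \cite{Bu}. What we exploit is that containing a curve takes $k+1$ linear conditions, while passing through a point takes only one.

Let $K = \lceil N^{1/d} \rceil$ and $M = K^k$. Since $d = k^2$, we have
$$ N \le M^k \quad \textrm{and} \quad M \le 2^k N^{1/k}. $$
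Let $X$ be any $N$ points of the grid $\{ 1, \dots, K \}^d$, and let $b = \dim R_k$. We choose a random polynomial $f \in R_k$ with independent coefficients. The coefficient of each non-constant monomial is uniform in $\{ 1, \dots, M \}$, and the constant term is uniform in $\{ -1, \dots, -bM^2 \}$. In particular $f \ne 0$.

At a point $P \in X$, the non-constant terms add up to an integer between $1$ and $b M K^k = bM^2$. Exactly one choice of the constant term cancels it, so
\begin{equation} \label{hit}
\Pr [ f(P) = 0 ] = \frac{1}{bM^2}.
\end{equation}

In the next two lemmas we identify $f$ with its homogenization.

\begin{lemma} \label{curve} If $Y \subset \CP^d$ is infinite, then $f$ vanishes on $Y$ with probability at most $M^{-(k+1)}$. \end{lemma}

\begin{proof} Pick $k+1$ points of $Y$. For each of them, there is a product of $k$ linear forms which vanishes at the other $k$ points but not at this one. So vanishing at these points imposes $k+1$ independent linear conditions on the coefficients. On the space of solutions, some $k+1$ of the coefficients are determined by the others. Each coefficient of $f$ takes any given value with probability at most $1/M$, and the coefficients are independent. \end{proof}

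\begin{lemma} \label{finite} Let $f_1, \dots, f_t$ be independent copies of $f$. The probability that they have infinitely many common zeros in $\CP^d$ is at most $2^t k^{d^2} M^{-(k+1)(t-d)}$. \end{lemma}

\begin{proof} Suppose that the common zero set has an irreducible component $Y$ of positive dimension. We define irreducible varieties
$$ \CP^d = Y_0 \supset Y_1 \supset \dots \supset Y_t \supset Y. $$
If $f_i$ vanishes on $Y_{i-1}$, we let $Y_i = Y_{i-1}$. Otherwise we let $Y_i$ be an irreducible component of $Y_{i-1} \cap \{ f_i = 0 \}$ that contains $Y$, and we call step $i$ a cut. Each cut lowers the dimension by one, so there are at most $d-1$ cuts. By B\'ezout's theorem, each cut multiplies the degree by at most $k$, and there are at most $k^d$ components to choose from at each cut.

Fix once and for all a numbering of the components of every variety. The \emph{record} of the chain lists which steps are cuts, and the number of the component chosen at each cut. There are at most $2^t k^{d^2}$ possible records.

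Now fix a record. If it occurs, then $Y_{i-1}$ is determined by the record and by $f_1, \dots, f_{i-1}$, and it has positive dimension. At each step $i$ which is not a cut, $f_i$ must vanish on $Y_{i-1}$. Given the earlier polynomials, this has probability at most $M^{-(k+1)}$ by Lemma \ref{curve}. There are at least $t-d$ such steps, so the record occurs with probability at most $M^{-(k+1)(t-d)}$. We finish by summing over records. \end{proof}

Let $f_1, \dots, f_N$ be independent copies of $f$. There are at most $N^t \le M^{kt}$ ways to choose $t$ of them. By Lemma \ref{finite} and our choice of $t$, the probability that the list is not $t$-finite is at most
$$ 2^t k^{d^2} M^{kt - (k+1)(t-d)} = 2^t k^{d^2} M^{-1}, $$
which tends to zero as $N \to \infty$.

Let $Z$ be the number of pairs $(P,j)$ with $f_j(P) = 0$. By (\ref{hit}), its mean is $\mu = N^2/(bM^2)$. It is a sum of $N$ independent random variables with values between $0$ and $N$, so its variance is at most $N \mu$. Chebyshev's inequality gives
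$$ \Pr [ Z < \mu/2 ] \le \frac{4N}{\mu} = \frac{4bM^2}{N} \le 4^{k+1} b N^{2/k - 1}. $$
This also tends to zero, because $k \ge 3$. So for large $N$, there is a $t$-finite list with
$$ Z \ge \frac{\mu}{2} \ge \frac{N^{2 - 2/k}}{2 \cdot 4^k b}. $$
Proposition \ref{config} follows, and the proof of Theorem \ref{main} is complete.

\section{Monotone rank} \label{monotonesec}

For Theorem \ref{monotone} we don't need any non-realizable oriented matroids. We start with a matrix of low rank that has many ties, spread out so that each row of $A_{\rm thr}$ or $A_{\rm diff}$ is affected by at most one of them.

\vskip5pt

\noindent \emph{Proof of Theorem \ref{monotone}.} For $1 \le i, j \le N$, let
$$ A_{ij} = (2i - j)^2 + \sigma_{ij}, $$
where $\sigma_{ij} = \pm 1/2$ is arbitrary if $2i < j$, and $\sigma_{ij} = 0$ otherwise. The number of free signs is $m = \lfloor (N-1)^2/4 \rfloor$, which is at least $N^2/5$ for large $N$.

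Within column $j$, two different values of $(2i-j)^2$ differ by at least 4. Two equal values occur in rows $i$ and $j-i$ with $2i < j$, and then
\begin{equation} \label{tie}
A_{ij} - A_{j-i,j} = \sigma_{ij}.
\end{equation}
So the entries of each column are distinct, and they are ordered by $|2i-j|$, with ties broken by $\sigma$. It follows that each set $\{ i : A_{ij} < \theta \}$ is an interval. Every row of $A_{\rm thr}$ is therefore the sign of a polynomial in $i$ of degree at most 2, and $\sr(A_{\rm thr}) \le 3$. Next, for $i \ne i'$,
$$ A_{ij} - A_{i'j} = 4(i - i')(i + i' - j) + \sigma_{ij} - \sigma_{i'j}. $$
The first term determines the sign unless $j = i + i'$. So every row of $A_{\rm diff}$ changes sign at most once, and $\sr(A_{\rm diff}) \le 2$. Hence the completion rank is at most 2 for every choice of $\sigma$.

Let $s$ be the largest monotone rank of these matrices. For every $\sigma$ there are vectors $p_i, q_j \in \RR^s$ so that the matrix $\langle p_i, q_j \rangle$ has the same column orders as $A$. By (\ref{tie}), the $m$ polynomials $\langle p_i - p_{j-i}, q_j \rangle$ with $2i < j$ take all $2^m$ sign patterns. They have $\ell = 2Ns$ variables. Put $x = m/\ell$. If $x \ge 1$, Theorem \ref{warren} gives $2^x \le 22x$, and so in any case $x < 8$. Therefore $s > m/(16N) \ge N/80$. $\hfill\square$

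\section{Open problems}

Our construction gives a rank which is very large in terms of $\eps$. With $k \sim 1/\eps$, the parameters in Section \ref{construction} give $\log r = O(k^4 \log k)$, while Theorem \ref{upper} only forces $r \ge 1/\eps$. Can $r$ be taken polynomial in $1/\eps$? In the same direction, can a matrix of sign rank $\sim N$ have oriented matroid rank bounded by a power of $\log N$?

Lienkaemper \cite{L} also asks how large the completion rank can be. We have not resolved this question. In particular, we don't know whether Forster's theorem holds for oriented matroids, that is, whether Hadamard matrices have $\om(A) \ge N^c$ for some $c > 0$. Theorem \ref{main} shows that the counting proof of lower bounds breaks down badly for oriented matroids. It does not rule out a spectral proof, because our matrices are built by filling in the zeros of a real matrix of bounded rank.

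\section{Appendix: ideals with no zeros at infinity} \label{appendix}

We prove Lemma \ref{ideal}. The argument goes back to Macaulay \cite{M}. For $f \in R_k$, write $\bar f$ for its degree $k$ part.

First we choose real linear combinations $h_1, \dots, h_d$ of the $f_j$, one at a time. Having chosen $h_1, \dots, h_i$, we pick a point on each irreducible component of the common zero set of $\bar h_1, \dots, \bar h_i$ in $\CP^{d-1}$. At each of these points some $\bar f_j$ is non-zero, so we can choose $h_{i+1}$ with $\bar h_{i+1}$ non-zero at all of them. The dimension of the common zero set drops at every step, and after $d$ steps it is empty.

Thus $\bar h_1, \dots, \bar h_d$ is a regular sequence of forms of degree $k$. We use two standard properties of such a sequence \cite[Chapters 17 and 18]{E}. The quotient $R/(\bar h_1, \dots, \bar h_d)$ has Hilbert series $(1 + z + \dots + z^{k-1})^d$. Also, every homogeneous relation $\sum \bar h_i \bar q_i = 0$ has the form $\bar q_i = \sum_l a_{il} \bar h_l$, with homogeneous $a_{il} = - a_{li}$.

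Let $H \subset I$ be the ideal generated by $h_1, \dots, h_d$. By the first property, $R/(\bar h_1, \dots, \bar h_d)$ has a basis of $k^d$ forms of degree at most $d(k-1)$. By induction on the degree, the same forms span $R/H$. Hence
$$ \dim R/I \le \dim R/H \le k^d \quad \textrm{and} \quad R = R_{d(k-1)} + H. $$

Next we claim that $H \cap R_D = \sum_i h_i R_{D-k}$. Write a non-zero $p \in H \cap R_D$ as $\sum h_i q_i$, with $m = \max_i \deg q_i$ as small as possible. If $m + k > D$, then the degree $m$ parts $\bar q_i$ of the $q_i$ satisfy $\sum \bar h_i \bar q_i = 0$. Take $a_{il}$ as in the second property. Replacing $q_i$ by $q_i - \sum_l a_{il} h_l$ lowers $m$, and it does not change $\sum h_i q_i$ because $a_{il} = -a_{li}$. This contradiction proves the claim.

Finally, let $D \ge dk + k$ and let $p = \sum f_j q_j \in I \cap R_D$. Choose $q_j' \in R_{d(k-1)} \subset R_{D-k}$ congruent to $q_j$ modulo $H$. Then
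$$ p - \sum_j f_j q_j' \in H \cap R_D = \sum_i h_i R_{D-k} \subset \sum_j f_j R_{D-k}. $$
So $p \in \sum_j f_j R_{D-k}$. The opposite inclusion is clear, and the lemma is proved.

\end{document}
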